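\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{euscript}

\newcommand{\scr}{\EuScript}
\newcommand{\myS}{\scr S}
\newcommand{\myT}{\scr T}
\newcommand{\myD}{\scr D}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title{A faster multi-subset transform\\ with applications to summing over acyclic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an algorithm for the multi-subset transform, a zeta transform on the
subsets of an $n$-element set in which each summand is a product that depends
on both the smaller and the larger set. The algorithm builds an arithmetic
circuit of size $O(2.66^n)$, improving on the $O(2.985^n)$ bound of Koivisto
and R\"oysk\"o. It routes every pair of nested sets through one set between
them, drawn from a trimmed family, and handles all pairs with the same route
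by one matrix product. As an application, we compute weighted sums over all
acyclic digraphs on $n$ vertices exactly and deterministically in time
$O(2.66^n)$ and space $O^*(2^n)$, where $O^*(\cdot)$ hides a factor polynomial
in $n$.
\end{abstract}

\section{Introduction}

A sum over all pairs $S\subseteq T$ of subsets of an $n$-element set has $3^n$
terms. Often it can be evaluated much faster: Yates' algorithm~\cite{Yate37},
fast subset convolution~\cite{BHKK07}, and the fast intersection
transform~\cite{BHKK08} all take $O^*(2^n)$ operations. These algorithms merge
the contributions of different sets $S$ before $T$ is completely known. Such
merging is not available when the weight of a pair depends on $S$ and $T$
jointly.

This paper studies a basic transform of the latter kind. Let $U$ be a set of
$n$ elements and let $R$ be a field. The {\em multi-subset transform} takes a
function $h:2^U\rightarrow R$ and functions $f_i:2^U\rightarrow R$, one for
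each $i\in U$, to the function $g:2^U\rightarrow R$ given by
\begin{equation}
\label{eq:mst}
g(T)=\sum_{S\subseteq T}h(S)\prod_{i\in T\setminus S}f_i(S),
\qquad T\subseteq U.
\end{equation}
The name is due to Koivisto and R\"oysk\"o~\cite{KoRo20}, whose definition is
the case $h(S)=\prod_{i\in S}f_i(S)$. They evaluate the transform with
$O(2.985^n)$ operations, which to our knowledge is the best earlier bound.
Our main result is the following.

\begin{Thm}
\label{thm:transform}
There is an algorithm that, given $U$, constructs in time $O(2.66^n)$ an
$R$-arithmetic circuit whose inputs are the values of $h$ and $f_i$, $i\in U$,
and whose outputs are the values $g(T)$, $T\subseteq U$.
\end{Thm}

The transform is the bottleneck in a well-known problem of Bayesian structure
learning. Each variable $i$ in a set $V$ has a weight $w_i(P)$ for every
possible parent set $P\subseteq V\setminus\{i\}$, and one asks for
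\begin{equation}
\label{eq:dagsum}
Z=\sum_{D}\ \prod_{i\in V}w_i(D_i),
\end{equation}
where $D$ ranges over the acyclic digraphs on $V$ and $D_i$ is the set of
parents of $i$ in $D$. This sum normalises the posterior distribution on
network structures under a modular prior. Tian and He~\cite{TiHe09} compute it
in time $O^*(3^n)$, and the bound of Koivisto and R\"oysk\"o lowers the base
by half a percent. How much lower the base can go has been an open problem
since then. We obtain the first substantial reduction that we are aware of.

\begin{Thm}
\label{thm:dags}
There is a deterministic algorithm that, given
\begin{itemize}
\item[(i)] a set $V$ of $n$ vertices, and
\item[(ii)] an integer $w_i(P)$ of at most $\beta$ bits for each $i\in V$ and
$P\subseteq V\setminus\{i\}$,
\end{itemize}
computes the sum \eqref{eq:dagsum} exactly in time $O(2.66^n)\cdot\beta^{O(1)}$
and space $O^*(2^n)\cdot\beta^{O(1)}$.
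\end{Thm}

The base $2.66$ uses only the bound $\omega<2.375$ on the exponent of square
matrix multiplication~\cite{LeGa14}. With Strassen's algorithm~\cite{Stra69}
alone, the same proof gives $O(2.89^n)$, which is already below the earlier
bound. If $\omega=2$, it gives $O(2.49^n)$.

The exact posterior probability of every arc can be computed within the bounds
of Theorem~\ref{thm:dags}: for the arc $(j,i)$, run the algorithm again with
$w_i(P)$ set to zero whenever $j\notin P$. With weights $0$ and $1$, the
theorem counts the acyclic spanning subdigraphs of a given digraph.

We do not reach the natural target $O^*(2^n)$, and whether it can be attained
for \eqref{eq:mst} or \eqref{eq:dagsum} remains open. The bounds are
asymptotic, and we make no claim that the algorithm is practical.

\subsection{Further remarks and earlier work}
\label{sect:earlier}

The plan of the proof resembles that of the fast intersection transform of
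Bj\"orklund, Husfeldt, Kaski, and Koivisto~\cite{BHKK08}. They evaluate a sum
over pairs of sets without visiting the pairs. Information is passed through
intermediate sets that are comparable to both members of a pair, the
intermediate sets are trimmed to a small family, the contributions are kept
apart by rank, and a local computation finishes the job.

We use intermediate sets $L$ that satisfy
$S\subseteq L\subseteq T$. Two things are different. First, the sets $S$ below
$L$ cannot be summarised by a single number, because each of them weighs the
sets $T$ above $L$ differently. The local computation at $L$ therefore becomes
a matrix product, with the inner index $S$ and with the two ``halves'' of $T$
as the row and the column index. Second, a pair may pass through many
intermediate sets. In \cite{BHKK08} the multiplicity is a binomial coefficient
and is removed by solving linear equations. In our trimmed family it is
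irregular, and we remove it by multiplying with an indicator.

The indicator is the point on which the improvement turns. An arbitrary
indicator of $(S,T)$ would destroy the matrix product. We choose $L$
independently within small groups of elements, so that the indicator is a
product of two factors, each depending on $S$ and on one half of $T$. The
factors can then be absorbed into the two matrices at no cost. A family that
merely {\em covers} the pairs is thus as good as one that partitions them.

Several ingredients are borrowed. Koivisto and R\"oysk\"o~\cite{KoRo20} already
split $T$ into halves and use covering designs to reduce the transform to
rectangular matrix products. A similar split underlies the multipoint
evaluation algorithm of N\"usken and Ziegler~\cite{NuZi04}. Covering pairs of
nested (equivalently, disjoint) sets by separating sets is a standard device;
see Fomin, Lokshtanov, Panolan, and Saurabh~\cite{FLPS16}, and Nederlof and
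W\k{e}grzycki~\cite{NeWe21}. So is building such a cover as a product over small
groups~\cite{FLPS16}. The greedy covering bound is due to
Lov\'asz~\cite{Lova75} and Stein~\cite{Stei74}. Our contribution is the
factored indicator, the choice of $L$ a quarter of the way from $S$ to $T$,
and the resulting analysis.

Earlier work on sums over acyclic digraphs falls into three lines.

The first line computes \eqref{eq:dagsum} exactly. It starts from Robinson's
recurrence~\cite{Robi73} for the number of labelled acyclic digraphs and leads
to the algorithms in \cite{TiHe09,KoRo20}. We use the same recurrence.

The second line changes the sum. Koivisto and Sood~\cite{KoSo04} obtain time
$O^*(2^n)$ when each digraph is additionally weighted by its number of
topological orders.

The third line samples digraphs in proportion to their weights. Talvitie,
Vuoksenmaa, and Koivisto~\cite{TaVK19} sample exactly after $O^*(3^n)$
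preprocessing, Harviainen and Koivisto~\cite{HaKo24} sample exactly in expected
time $O(2.829^n)$, and Markov chain methods are an active topic (see, for
example, \cite{NiKo26}). Sampling does not by itself give the exact value of
\eqref{eq:dagsum}, and it requires nonnegative weights, whereas
Theorem~\ref{thm:dags} allows weights of either sign.

\section{The fast multi-subset transform}

\subsection{Preliminaries}

We write $[P]$ for $1$ if the proposition $P$ holds and for $0$ otherwise.

Fix a real number $2<\tau<3$ and a bilinear algorithm over $R$ that, for some
constant $c\geq 2$, multiplies two $c\times c$ matrices with at most $c^\tau$
multiplications. Such an algorithm exists for every $\tau>\omega$. Le
Gall~\cite{LeGa14} proves that $\omega<2.3729$ over every field, so we may take
$\tau=19/8$. Put
\[
\delta=3-\tau.
\]

\begin{Lem}
\label{lem:mm}
The product of an $M_1\times N$ matrix and an $N\times M_2$ matrix over $R$ has
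a circuit of size
\[
O\bigl(M_1NM_2\,/\min(M_1,N,M_2)^{\delta}\bigr).
\]
The circuit can be constructed in time within a polylogarithmic factor of this
bound.
\end{Lem}
\begin{proof}
Let $K=\min(M_1,N,M_2)$. Pad the matrices with zeros and cut them into
$K\times K$ blocks. There are at most $8M_1NM_2/K^3$ products of blocks.
Recursive use of the fixed bilinear algorithm computes each of them with
$O(K^\tau)$ gates.
\end{proof}

We also need two estimates for binomial coefficients. For integers
$0\leq a\leq\ell$ and real $u>0$, the Binomial Theorem gives
\begin{equation}
\label{eq:binom-upper}
\binom{\ell}{a}\leq(1+u)^{\ell}\,u^{-a}.
\end{equation}
Next, let $d\geq 0$ be an integer, $a=\lfloor(d+1)/4\rfloor$, and $b=d-a$.
Then $a$ is a mode of the binomial distribution with $d$ trials and success
probability $1/4$. This distribution has $d+1$ possible values, so
\begin{equation}
\label{eq:binom-lower}
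\binom{d}{a}\Bigl(\frac14\Bigr)^{a}\Bigl(\frac34\Bigr)^{b}\geq\frac{1}{d+1}.
\end{equation}

\subsection{Trimming the intermediate sets}

Let $W$ be a set of $m\geq 1$ elements. A {\em route} on $W$ is a triple
$\gamma=(s,L,t)$, where $L\subseteq W$ and $s,t$ are integers with
$0\leq s\leq|L|\leq t\leq m$. Associate with the route the families
\[
\myS_\gamma=\{S\subseteq L:|S|=s\},\qquad
\myT_\gamma=\{T\subseteq W:L\subseteq T,\ |T|=t\},
\]
and denote their sizes by $\nu(\gamma)=|\myS_\gamma|$ and
$\mu(\gamma)=|\myT_\gamma|$. Observe that
\begin{equation}
\label{eq:numu}
\nu(\gamma)\mu(\gamma)\leq 2^{|L|}\,2^{m-|L|}=2^m.
\end{equation}

A {\em routing} of $W$ consists of a set $\Gamma$ of routes and a map $\rho$
that assigns to each pair $S\subseteq T\subseteq W$ a route
$\gamma=\rho(S,T)\in\Gamma$ with $S\in\myS_\gamma$ and $T\in\myT_\gamma$. The
products $\myS_\gamma\times\myT_\gamma$ of different routes may overlap.

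For real numbers $0<x,y\leq 1$ and $1/3\leq q\leq 1$, define
\begin{equation}
\label{eq:phi}
\Phi(x,y,q)=\bigl(1+p^{1/x}\bigr)^{x}+\bigl(1+q^{1/y}\bigr)^{y},
\qquad\text{where}\quad p=\frac{27}{256\,q^3}.
\end{equation}

\begin{Lem}
\label{lem:routing}
One can construct in time $2^{O(m)}$ a routing $(\Gamma,\rho)$ of $W$ such
that, for all $0<x,y\leq 1$ and $1/3\leq q\leq 1$,
\begin{equation}
\label{eq:routing}
\sum_{\gamma\in\Gamma}\nu(\gamma)^x\mu(\gamma)^y
\leq 18\,(m+1)^4\,\Phi(x,y,q)^m.
\end{equation}
\end{Lem}
\begin{proof}
We treat each pair of ranks $0\leq s\leq t\leq m$ separately. Put
\[
d=t-s,\qquad a=\lfloor(d+1)/4\rfloor,\qquad b=d-a,\qquad \ell=s+a.
\]
Say that an $\ell$-subset $L$ of $W$ {\em covers} a pair $S\subseteq T$ with
$|S|=s$ and $|T|=t$ if $S\subseteq L\subseteq T$. Each pair is covered by
exactly the fraction
\[
\theta=\binom{d}{a}\Big/\binom{m}{\ell}
\]
of the $\ell$-subsets. By averaging, every collection of pairs admits a set $L$
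that covers at least the fraction $\theta$ of the collection.

Repeat the following while some pair is unassigned. Find by exhaustive search
a set $L$ that covers as many unassigned pairs as possible, add $(s,L,t)$ to
$\Gamma$, and assign these pairs to it. After $k$ steps at most
$3^me^{-\theta k}$ pairs are unassigned. Hence the number of steps is at most
$(m\ln 3)/\theta+1\leq 3m/\theta$, and the running time is $2^{O(m)}$.

Every route just chosen has $\nu=\binom{\ell}{a}$ and $\mu=\binom{m-\ell}{b}$.
With $u=p^{1/x}$ and $v=q^{1/y}$, the contribution of these routes to the sum
in \eqref{eq:routing} is thus at most
\[
\begin{split}
3m\,&\binom{m}{\ell}\binom{\ell}{a}^{x}\binom{m-\ell}{b}^{y}\binom{d}{a}^{-1}\\
&\leq 3m\,\binom{m}{\ell}(1+u)^{x\ell}(1+v)^{y(m-\ell)}\,p^{-a}q^{-b}\,
       \binom{d}{a}^{-1}\\
&\leq 3m\,\Phi(x,y,q)^m\,p^{-a}q^{-b}\,\binom{d}{a}^{-1}\\
&\leq 3m(m+1)\,\Phi(x,y,q)^m\,
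       \Bigl(\frac{1}{4p}\Bigr)^{a}\Bigl(\frac{3}{4q}\Bigr)^{b}\\
&= 3m(m+1)\,\Phi(x,y,q)^m\,\Bigl(\frac{3}{4q}\Bigr)^{b-3a}.
\end{split}
\]
The first inequality applies \eqref{eq:binom-upper} twice. The second bounds
one term in the binomial expansion of $\bigl((1+u)^x+(1+v)^y\bigr)^m$ by the
whole. The third is \eqref{eq:binom-lower}. The equality holds because
\eqref{eq:phi} gives $4p=\bigl(3/(4q)\bigr)^3$.

Finally, $b-3a=d-4a\in\{-1,0,1,2\}$ and $3/4\leq 3/(4q)\leq 9/4$, so the last
factor is less than $6$. There are at most $(m+1)^2$ pairs of ranks, and
\eqref{eq:routing} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transform}}
\label{sect:proof1}

We describe the circuit, verify its outputs, and then bound its size.

Assume $n\geq 1$ and let $m=\lceil\sqrt n\,\rceil$. Partition $U$ into
$k\leq m$ nonempty groups $U_1,U_2,\ldots,U_k$, each of size at most $m$. For
$X\subseteq U$, write $X_j=X\cap U_j$. Use Lemma~\ref{lem:routing} to construct
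a routing $(\Gamma_j,\rho_j)$ of each group $U_j$.

For a tuple
$\gamma=(\gamma_1,\ldots,\gamma_k)\in\Gamma_1\times\cdots\times\Gamma_k$, let
\[
\begin{aligned}
\myS_\gamma&=\{S\subseteq U:S_j\in\myS_{\gamma_j}\text{ for all }j\},
&\qquad N_\gamma&=|\myS_\gamma|=\prod_{j=1}^k\nu(\gamma_j),\\
\myT_\gamma&=\{T\subseteq U:T_j\in\myT_{\gamma_j}\text{ for all }j\},
&\qquad M_\gamma&=|\myT_\gamma|=\prod_{j=1}^k\mu(\gamma_j).
\end{aligned}
\]
Every set in $\myS_\gamma$ is contained in every set in $\myT_\gamma$.

Next we cut the sets in $\myT_\gamma$ into halves. Let $r\geq 0$ be the least
index with $\mu(\gamma_1)\cdots\mu(\gamma_r)\geq\sqrt{M_\gamma}$. For
$T\in\myT_\gamma$, put $T'=T_1\cup\cdots\cup T_r$ and
$T''=T_{r+1}\cup\cdots\cup T_k$. The map $T\mapsto(T',T'')$ identifies
$\myT_\gamma$ with a product $\myT'_\gamma\times\myT''_\gamma$. Because
$\mu(\gamma_j)\leq 2^m$ for all $j$, the minimality of $r$ gives
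\begin{equation}
\label{eq:halves}
|\myT'_\gamma|\geq\sqrt{M_\gamma},\qquad
|\myT''_\gamma|\geq 2^{-m}\sqrt{M_\gamma}.
\end{equation}

The circuit has three modules.

\medskip
{\em $1$.~Weigh the halves.}
For each tuple $\gamma$, each $j=1,2,\ldots,k$, each $S\in\myS_\gamma$, and
each $Y\in\myT_{\gamma_j}$, write
\begin{equation}
\label{eq:local}
\varphi_{\gamma,j}(S,Y)=
\bigl[\rho_j(S_j,Y)=\gamma_j\bigr]\prod_{i\in Y\setminus S}f_i(S).
\end{equation}
The bracket is defined, since $S_j\subseteq Y\subseteq U_j$, and its value is
known when the circuit is constructed. Evaluate the
$\myT'_\gamma\times\myS_\gamma$ matrix $A_\gamma$ and the
$\myS_\gamma\times\myT''_\gamma$ matrix $B_\gamma$ with entries
\begin{equation}
\label{eq:AB}
A_\gamma(T',S)=h(S)\prod_{j=1}^{r}\varphi_{\gamma,j}(S,T'\cap U_j),\qquad
B_\gamma(S,T'')=\prod_{j=r+1}^{k}\varphi_{\gamma,j}(S,T''\cap U_j).
\end{equation}
Each entry takes $O(n)$ gates.

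\medskip
{\em $2$.~Multiply locally.}
For each tuple $\gamma$, use Lemma~\ref{lem:mm} to evaluate
\begin{equation}
\label{eq:C}
C_\gamma=A_\gamma B_\gamma.
\end{equation}

\medskip
{\em $3$.~Collect.}
For each $T\subseteq U$, output
\begin{equation}
\label{eq:out}
z(T)=\sum_{\gamma\,:\,T\in\myT_\gamma}C_\gamma(T',T''),
\end{equation}
where in each term the halves $T'$ and $T''$ are those determined by $\gamma$.

\begin{Lem}
For all $T\subseteq U$ we have $z(T)=g(T)$.
\end{Lem}
\begin{proof}
For $S\subseteq T$, write
$\rho(S,T)=\bigl(\rho_1(S_1,T_1),\ldots,\rho_k(S_k,T_k)\bigr)$. Then
\[
\begin{split}
z(T)
&=\sum_{\gamma\,:\,T\in\myT_\gamma}\ \sum_{S\in\myS_\gamma}
   h(S)\prod_{j=1}^k\varphi_{\gamma,j}(S,T_j)\\
&=\sum_{\gamma\,:\,T\in\myT_\gamma}\ \sum_{S\in\myS_\gamma}
   \bigl[\rho(S,T)=\gamma\bigr]\,h(S)\prod_{i\in T\setminus S}f_i(S)\\
&=\sum_{S\subseteq T}h(S)\prod_{i\in T\setminus S}f_i(S)
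   \sum_{\gamma\,:\,S\in\myS_\gamma,\ T\in\myT_\gamma}
   \bigl[\rho(S,T)=\gamma\bigr]\\
&=g(T).
\end{split}
\]
The first equality expands \eqref{eq:out}, \eqref{eq:C}, and \eqref{eq:AB}.
The second expands \eqref{eq:local} and uses that the groups partition $U$.
The third exchanges the sums; here $S\in\myS_\gamma$ and $T\in\myT_\gamma$
imply $S\subseteq T$. For the last equality, the definition of a routing shows
that $\gamma=\rho(S,T)$ satisfies $S\in\myS_\gamma$ and $T\in\myT_\gamma$, so
the inner sum equals $1$.
\end{proof}

It remains to count the gates. Fix $\gamma$ and let
\[
K_\gamma=\min\bigl(|\myT'_\gamma|,\,N_\gamma,\,|\myT''_\gamma|\bigr).
\]
Each of the matrices $A_\gamma$, $B_\gamma$, $C_\gamma$ has at most
$M_\gamma N_\gamma/K_\gamma$ entries. Since $\delta<1$, Lemma~\ref{lem:mm}
shows that the three modules together spend
$O^*(M_\gamma N_\gamma/K_\gamma^\delta)$ gates on $\gamma$. By
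\eqref{eq:halves}, we have
$K_\gamma\geq 2^{-m}\min\bigl(N_\gamma,\sqrt{M_\gamma}\,\bigr)$, and hence
\begin{equation}
\label{eq:two-terms}
\frac{M_\gamma N_\gamma}{K_\gamma^\delta}
\leq 2^m\Bigl(N_\gamma^{1-\delta}M_\gamma+N_\gamma M_\gamma^{1-\delta/2}\Bigr).
\end{equation}

Both terms on the right are products over the groups. Thus, for any admissible
$x,y,q$, Lemma~\ref{lem:routing} gives
\[
\sum_\gamma N_\gamma^xM_\gamma^y
=\prod_{j=1}^k\ \sum_{\gamma_j\in\Gamma_j}\nu(\gamma_j)^x\mu(\gamma_j)^y
\leq\bigl(18(m+1)^4\bigr)^{k}\,\Phi(x,y,q)^n.
\]
Recall that $k\leq m=\lceil\sqrt n\,\rceil$. Summing \eqref{eq:two-terms} over
$\gamma$, we find that for all $q_1,q_2\in[1/3,1]$ the size of the circuit is
at most
\begin{equation}
\label{eq:size}
2^{O(\sqrt n\log n)}
\Bigl(\Phi(1-\delta,1,q_1)^n+\Phi(1,1-\delta/2,q_2)^n\Bigr).
\end{equation}
The routings take time $2^{O(\sqrt n)}$ to construct, and each gate takes time
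polynomial in $n$ to write down. So \eqref{eq:size} also bounds the
construction time.

Now take $\tau=19/8$, that is, $\delta=5/8$, and choose $q_1=4/7$ and
$q_2=4/5$. Then
\[
\begin{aligned}
\Phi\bigl(\tfrac38,1,\tfrac47\bigr)
&=\Bigl(1+\bigl(\tfrac{9261}{16384}\bigr)^{8/3}\Bigr)^{3/8}+\tfrac{11}{7}
 <1.0770+1.5715=2.6485,\\
\Phi\bigl(1,\tfrac{11}{16},\tfrac45\bigr)
&=1+\tfrac{3375}{16384}+\Bigl(1+\bigl(\tfrac45\bigr)^{16/11}\Bigr)^{11/16}
 <1.2060+1.4536=2.6596.
\end{aligned}
\]
Both values are strictly below $2.66$, so the subexponential factor in
\eqref{eq:size} is absorbed. This proves Theorem~\ref{thm:transform}.

The other two bounds in the introduction also come from \eqref{eq:size}. For
$\tau=\log_27$, the choices $q_1=0.7$ and $q_2=0.75$ make the two values of
$\Phi$ less than $2.884$ and $2.889$. If $\omega=2$, take $q_1=0.48$ and
$q_2=0.85$ and let $\delta$ tend to $1$. The two values then tend to $2.48$ and
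to $2.4841\ldots$, respectively.

\section{Summing over acyclic digraphs}

\subsection{Preliminaries}

An acyclic digraph $D$ on a vertex set $T\subseteq V$ is determined by its
parent sets $D_i\subseteq T\setminus\{i\}$, $i\in T$. Its {\em weight} is
$w(D)=\prod_{i\in T}w_i(D_i)$. A {\em sink} is a vertex that is not a parent of
any vertex. Every acyclic digraph with at least one vertex has a sink.

Denote by $\myD(T)$ the set of acyclic digraphs on $T$, and put
\[
Z(T)=\sum_{D\in\myD(T)}w(D).
\]
Thus $Z(\emptyset)=1$, and $Z(V)$ is the sum \eqref{eq:dagsum}. For $i\in V$
and $S\subseteq V$, put
\begin{equation}
\label{eq:f-def}
f_i(S)=-\sum_{P\subseteq S\setminus\{i\}}w_i(P).
\end{equation}

The next lemma is the weighted form of Robinson's
recurrence~\cite{Robi73,TiHe09}. We include its short proof.

\begin{Lem}
\label{lem:recurrence}
For every nonempty $T\subseteq V$,
\begin{equation}
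\label{eq:recurrence}
Z(T)=-\sum_{S\subsetneq T}Z(S)\prod_{i\in T\setminus S}f_i(S).
\end{equation}
\end{Lem}
\begin{proof}
Write $\sigma(D)$ for the set of sinks of $D$. We have
\[
\begin{split}
0&=\sum_{D\in\myD(T)}w(D)\sum_{X\subseteq\sigma(D)}(-1)^{|X|}\\
 &=\sum_{X\subseteq T}(-1)^{|X|}
   \sum_{\substack{D\in\myD(T)\\X\subseteq\sigma(D)}}w(D)\\
 &=\sum_{X\subseteq T}(-1)^{|X|}\,Z(T\setminus X)
   \prod_{i\in X}\ \sum_{P\subseteq T\setminus X}w_i(P)\\
 &=\sum_{S\subseteq T}Z(S)\prod_{i\in T\setminus S}f_i(S).
\end{split}
\]
The first equality holds because $\sigma(D)$ is nonempty, and the second
exchanges the sums. For the third, a digraph in $\myD(T)$ in which every vertex
of $X$ is a sink consists of an arbitrary digraph in $\myD(T\setminus X)$
together with an arbitrary parent set in $T\setminus X$ for each $i\in X$. The
fourth substitutes $S=T\setminus X$ and uses \eqref{eq:f-def}. The term with
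$S=T$ is $Z(T)$, which gives \eqref{eq:recurrence}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dags}}

Let $U=V$ and let $R$ be the field of rational numbers.

First compute all the values \eqref{eq:f-def}. This amounts to $n$ ordinary
zeta transforms, for which Yates' algorithm~\cite{Yate37} uses $O(n^22^n)$
additions in total.

Then compute the values $Z(T)$ one rank at a time, starting from
$Z(\emptyset)=1$. Let $1\leq t\leq n$, and suppose that $Z(S)$ is known
whenever $|S|<t$. Apply Theorem~\ref{thm:transform} to the functions $f_i$ and
\[
h(S)=\begin{cases}
Z(S)&\text{if $|S|<t$;}\\
0&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:recurrence}, the output satisfies $Z(T)=-g(T)$ for every $T$
with $|T|=t$. After $n$ such rounds we have $Z(V)$.

We turn to the cost of the arithmetic. There are at most $2^{n^2}$ digraphs on
$n$ vertices. Hence the inputs $h(S)$ and $f_i(S)$ in every round are integers
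with $O(n^2+n\beta)$ bits. An entry of $A_\gamma$ or $B_\gamma$ is zero or a
product of at most $n+1$ inputs, so it has $(n\beta)^{O(1)}$ bits.

The bilinear algorithm behind Lemma~\ref{lem:mm} has a fixed finite set of
rational coefficients, and it is applied with recursion depth $O(n)$. Every
value it produces is therefore a linear or bilinear form in the entries of
$A_\gamma$ and $B_\gamma$, whose coefficients have absolute value $2^{O(n)}$
and a common denominator $2^{O(n)}$. The third module adds up $2^{O(n)}$
integers for each $T$. Thus every number in the computation has
$(n\beta)^{O(1)}$ bits, and every operation takes time $(n\beta)^{O(1)}$.

The total time is the bound \eqref{eq:size} multiplied by $(n\beta)^{O(1)}$.
Since the bases computed in \S\ref{sect:proof1} are strictly below $2.66$,
this is $O(2.66^n)\cdot\beta^{O(1)}$.

For the space bound, we do not store the circuit. We process the tuples
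$\gamma$ one at a time, add the entries of $C_\gamma$ to a table indexed by
$2^V$, and discard the three matrices. By \eqref{eq:numu} we have
$M_\gamma N_\gamma\leq 2^n$, so each matrix has at most $2^n$ entries. A
depth-first execution of the recursive multiplication stores
$O(K_\gamma^2)=O(2^n)$ further numbers. The space is therefore
$O^*(2^n)\cdot\beta^{O(1)}$, as claimed.

\end{document}
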